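\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Hb}{\mathbb H}
\newcommand{\GL}{\mathbb{GL}}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Vb}{\mathbf V}
\newcommand{\repg}{\mathbf{Rep}}
\newcommand{\one}{\mathbf 1}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\Autom}{\mathbb A\mathrm{ut}_{\otimes}(\om)}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\ev}{\mathcal Vect}
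\newcommand{\sq}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Finite dimensional representations of compact Lie 2-groups]{On the finite dimensional representations of a compact Lie 2-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 2-category of Kapranov--Voevodsky 2-vector spaces is enlarged by allowing the finite set that indexes a basis to be a compact complex manifold with a holomorphic gerbe. The corresponding categories of twisted coherent sheaves are still finite dimensional, in the sense that their total Ext spaces and their symmetry groups are. It is shown that every compact Lie 2-group, and in particular the string 2-group, has a faithful representation on such a 2-vector space. It is then shown that the linear monoidal automorphisms of the forgetful 2-functor form the complexification of the given 2-group, which is therefore determined by its finite dimensional representations. These are analogs of the theorems of Peter--Weyl and Tannaka--Chevalley. Finally, a faithful representation is shown to exist on a projective manifold, or on a K\"ahler one, if and only if the Postnikov invariant vanishes on all coroots.
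\end{abstract}

\maketitle

\section{Introduction}

A 2-group is a monoidal groupoid whose objects are invertible, and its linear representations are its actions on linear categories. The simplest such categories are the 2-vector spaces of Kapranov and Voevodsky \cite{KV}, that is, the finite powers of the category $\ev$ of finite dimensional vector spaces; see \cite{E1,GK} for the resulting theory. Elgueta \cite{E2} proposed to judge a representation theory by how much of the 2-group it remembers. He introduced the regular representation of a finite 2-group as a first step toward recovering the 2-group from the monoidal automorphisms of the forgetful 2-functor $\om$. This reconstruction was carried out by Huang and Zhang \cite{HZ}, and for fusion 2-categories by Green \cite{Gr}.

What happens for Lie 2-groups? For a compact Lie group, two classical facts show that finite dimensional representations are enough. By the Peter--Weyl theorem one of them is faithful. By Tannaka duality, in the form given to it by Chevalley, the monoidal automorphisms of the forgetful functor form the complexification of the group. Both statements fail for compact Lie 2-groups acting on Kapranov--Voevodsky spaces. As pointed out in \cite{E2}, the objects of the 2-group can only permute a finite basis, and a connected group cannot move it at all.

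The usual response has been to pass to infinite dimensional categories, such as measurable categories \cite{BBFW} or categories of modules over von Neumann algebras. The test case is the string 2-group, an extension of ${\rm Spin}(n)$ by the classifying stack of the circle. It is a finite dimensional object \cite{SP}, but to represent it at all was a long-standing problem. Kristel, Ludewig and Waldorf \cite{KLW} solved it by means of the hyperfinite factor of type ${\rm III}_1$; see also \cite{Hu} for constructions from loop groups. To our knowledge, no faithful finite dimensional representation of it was known.

The purpose of this work is to show that both classical theorems hold for all compact Lie 2-groups without giving up finite dimensionality. A Kapranov--Voevodsky space is the category of coherent sheaves on a compact complex manifold of dimension zero. We allow any dimension, and we allow the sheaves to be twisted by a holomorphic gerbe. We prove that every compact Lie 2-group $\K$ acts faithfully on one of these \emph{holomorphic 2-vector spaces}. For instance, the string 2-group of ${\rm SU}(2)$ acts faithfully on twisted coherent sheaves on a Hopf surface. We then prove that there is an equivalence of holomorphic 2-groups
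$$
\K_{\C}\ \simeq\ \Autom .
$$
Here $\K_\C$ is the complexification of $\K$, and the automorphisms are linear over the ground 2-category, meaning that they are trivialized on trivial representations. No connectedness, centrality or splitting is assumed. We also prove that one has to leave both algebraic and K\"ahler geometry: the string 2-group acts faithfully on no smooth proper dg category, no finite dimensional algebra and no twisted compact K\"ahler manifold.

Several ingredients have antecedents. Bartlett \cite{Ba} described 2-representations of finite groups as equivariant gerbes on finite sets. In the smooth category, the string 2-group is known to be a 2-group of symmetries of the basic gerbe \cite{FRS,BMS}. For the categorical tori of Ganter \cite{Ga}, our representations are close relatives of the action of Polishchuk's Heisenberg groupoid on sheaves on an abelian variety \cite{Po}; see also \cite{BB}. The homogeneous manifolds we use are of the kind studied by Wang \cite{Wa}. The reconstruction theorem needs a new method, because the regular representation does not live on a compact manifold. We join a representation to a trivial one by a compact family, a variant of the bundles over $\Pb^1$ which Seidel \cite{Se} attaches to circle actions. We then use the fact that a complex Lie group contains no rational curves.

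\medskip
\noindent{\bf Outline of the paper.} Section 2 reviews compact Lie 2-groups and their complexifications. Section 3 introduces holomorphic 2-vector spaces, and Section 4 describes the representations on them in cohomological terms. Faithful representations are constructed in Section 5 (Theorem~\ref{faithful}). Section 6, the core of the paper, contains the reconstruction theorem (Theorem~\ref{tannaka}). In Section 7 we determine when projective or K\"ahler manifolds suffice (Theorem~\ref{sharp}).

\medskip
\noindent{\bf Notation and terminology.} The ground field is $\C$. All 2-categories and 2-functors are weak. Manifolds need not be connected or equidimensional, and gerbes are holomorphic $\Oo^*$-gerbes unless otherwise stated. We write $X\sq G$ for a quotient stack and $\Bb G={\rm pt}\sq G$. The cohomology of $X\sq G$ is the sheaf cohomology of the simplicial manifold $G^\bullet\times X$. A Lie group used as coefficients stands for its sheaf of holomorphic or smooth sections, according to the context. Pullbacks along projections are often left implicit. We use freely the K\"unneth formula $H^q(S\times X,\mathcal E)=\Oo(S)\otimes H^q(X,\mathcal E)$, valid for $S$ a Stein manifold, $X$ compact and $\mathcal E$ coherent on $X$.

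\section{Review on compact Lie 2-groups and their complexifications}

\subsection{Lie 2-groups}
A smooth (resp.\ holomorphic) 2-group is a stack of 2-groups on the site of smooth (resp.\ complex) manifolds. It has a sheaf $\pi_0$ of isomorphism classes of objects, which acts on the sheaf $\pi_1$ of automorphisms of the unit.

A \emph{compact Lie 2-group} is a smooth 2-group $\K$ for which $K=\pi_0(\K)$ and $A_c=\pi_1(\K)$ are compact Lie groups. A \emph{reductive 2-group} is a holomorphic 2-group $\G$ for which $G=\pi_0(\G)$ and $A=\pi_1(\G)$ are complexifications of compact Lie groups. In this case
$$
M=\Hom(A,\C^*)
$$
is a finitely generated abelian group, $A=\Hom(M,\C^*)$, and the identity component $G^0$ acts trivially on both.

The morphism $\Bb\G\to\Bb G$ is a 2-gerbe with band $A$. Hence reductive 2-groups are classified by the triples $(G,A,\alpha)$ up to isomorphism, where $\alpha\in H^3(\Bb G,A)$ is the \emph{Postnikov invariant} \cite[\S7.2.2]{Lu}. The same holds for compact Lie 2-groups. There the cohomology is that of Segal and Mitchison; see \cite{SP} for central extensions.

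\subsection{Complexification}
Let $G$ be the complexification of a compact Lie group $K$.

\begin{lem}\label{average}
Let $X$ be a compact complex $G$-manifold and $U$ a finite dimensional holomorphic $G$-module. Then
$$
H^q(X\sq G,\Oo\otimes U)=(H^q(X,\Oo)\otimes U)^G=H^q(X\sq K,\Oo\otimes U),
$$
where on $K^\bullet\times X$ we use smooth functions which are holomorphic along $X$.
\end{lem}

\begin{proof}
By the K\"unneth formula and its analog with smooth parameters, the spectral sequences of the two simplicial manifolds start from the holomorphic cohomology of $G$ and the smooth cohomology of $K$, with coefficients in $H^q(X,\Oo)\otimes U$. These agree in degree zero. For a cocycle $c$ of degree $p>0$, put
$$
b(g_1,\dots,g_{p-1})=\int_Kc(g_1,\dots,g_{p-1},k)\,dk .
$$
If $f$ is holomorphic on $G$, then $\int_Kf(gk)\,dk$ is holomorphic in $g$ and constant on $K$, so it is constant. Integrating the cocycle identity in its last variable therefore gives $\partial b=(-1)^pc$ in both cases.
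\end{proof}

For the string 2-group and for connected central extensions, complexifications were constructed in \cite{Br,Up,TD}. We need the following general form.

\begin{prop}\label{complexification}
There is a canonical isomorphism $H^3(\Bb G,A)\cong H^3(\Bb K,A_c)$, where $A_c$ is the maximal compact subgroup of $A$. It induces a bijection $\K\mapsto\K_\C$ from equivalence classes of compact Lie 2-groups to equivalence classes of reductive 2-groups.
\end{prop}

\begin{proof}
Restriction from $\Bb G$ to $\Bb K$ is bijective on cohomology with discrete coefficients, because $K\subset G$ is a homotopy equivalence. It is bijective with coefficients in the Lie algebra $\mathfrak a$ of $A$ by Lemma~\ref{average}. Since $\exp:\mathfrak a\to A$ has discrete kernel and cokernel, it is bijective with coefficients in $A$. As a $K$-module, $A$ is the product of $A_c$ and a real vector space, and the latter has no higher cohomology. This proves the first claim.

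For the second, recall that every isomorphism between complexifications of compact groups is, up to an inner automorphism, the complexification of an isomorphism. Inner automorphisms, acting at the same time on the coefficients, induce the identity on cohomology.
\end{proof}

From now on $\G=\K_\C$ is a fixed reductive 2-group, with $G,A,M,\alpha$ as above.

\subsection{Levels}
Fix a Borel subgroup $B=TN$ of $G^0$, with $T$ a maximal torus of rank $r$ and $N$ the unipotent radical. The manifold $G/B$ is compact, $H^q(G/B,\Oo)=0$ for $q>0$, and $\Bb B=(G/B)\sq G$. Lemma~\ref{average} and the exponential sequence give
\begin{equation}\label{level}
H^3(\Bb B,\Oo^*)\cong H^4(\Bb B,\Z)={\rm Sym}^2\Hom(T,\C^*).
\end{equation}
For $m\in M$, the \emph{level} $q_m$ is the image here of $m_*\alpha\in H^3(\Bb G^0,\Oo^*)$. It is an integral quadratic form on the cocharacter lattice of $T$. It is invariant under the Weyl group of $G^0$ and additive in $m$.

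\begin{ex}\label{string}
Let $K$ be connected, simple and simply connected. Its \emph{string 2-group} has $A_c={\rm U}(1)$, and its Postnikov invariant generates $H^3(\Bb K,{\rm U}(1))\cong\Z$ \cite{SP}. Here $M=\Z$ and $q_1$ is a nonzero multiple of the Killing form.
\end{ex}

\section{Holomorphic 2-vector spaces}

\subsection{Definition and examples}
If a gerbe $\Xx$ on $X$ is given by a \v Cech cocycle $(\xi_{ijk})$, an $\Xx$-twisted coherent sheaf consists of coherent sheaves on the members of the cover, with gluing isomorphisms whose cocycle condition fails by the factor $\xi_{ijk}$. These sheaves form a linear abelian category $\Coh(X,\Xx)$.

\begin{defn}
A \emph{holomorphic 2-vector space} is a pair $V=(X,\Xx)$, with $X$ a compact complex manifold and $\Xx$ a gerbe on it. A 1-morphism, or \emph{kernel}, from $V$ to $W=(Y,\Yy)$ is a $(\Yy\boxtimes\Xx^{-1})$-twisted coherent sheaf $\Kk$ on $Y\times X$ whose support is finite over $Y$. A 2-morphism is a morphism of twisted sheaves.
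\end{defn}

We think of $V$ as the category $\Coh(X,\Xx)$, and of $\Kk$ as a matrix with finitely many nonzero entries in each row. Kernels are composed by the matrix product
$$
\Kk'\circ\Kk=p_{13*}(p_{12}^*\Kk'\otimes p_{23}^*\Kk).
$$
The projection $p_{13}$ is finite on the relevant support. Finite direct images are exact, preserve coherence, and satisfy base change and the projection formula. We therefore obtain a 2-category $\Vb$, whose identities are the structure sheaves of the diagonals. It is symmetric monoidal, with $V\otimes W=(X\times Y,\Xx\boxtimes\Yy)$ and with the point as unit $\one$. Direct sums are disjoint unions, and the category of 1-morphisms $\one\to V$ is $\Coh(X,\Xx)$. We put $V^*=(X,\Xx^{-1})$.

\begin{ex}
If $X$ and $Y$ are finite sets, a kernel is a matrix of finite dimensional vector spaces. So the objects of dimension zero form the 2-category of Kapranov and Voevodsky.
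\end{ex}

\begin{rem}
For twisted coherent sheaves $\Ff,\Ff'$ on $X$, the local Ext sheaves are untwisted and coherent, and they vanish above the dimension of $X$. Hence $\bigoplus_i{\rm Ext}^i(\Ff,\Ff')$ is finite dimensional. Moreover, if arbitrary bounded coherent complexes are allowed as kernels, then $V$ becomes fully dualizable, as in the projective case \cite{CW}. Its dual is $V^*$, evaluation and coevaluation are given by the diagonal, and adjoints are provided by relative duality \cite{RRV}. We shall not use this remark.
\end{rem}

To speak of holomorphic families of kernels we need a parameter. For a complex manifold $S$, let $\Vb_S$ have the same objects as $\Vb$, and as 1-morphisms the twisted coherent sheaves on $S\times Y\times X$ with support finite over $S\times Y$. Composition and tensor product are taken over $S$. Pullback gives a symmetric monoidal 2-functor $\Vb\to\Vb_S$.

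\subsection{General linear 2-groups}
By a \emph{map} $f:W\to V$ we mean a holomorphic map $f:Y\to X$ together with an equivalence $\Yy\simeq f^*\Xx$. Such an equivalence is the same as a twisted line bundle on the graph of $f$. A map therefore defines a kernel $f^*:V\to W$. If $f$ is invertible we write $f_*=(f^{-1})^*$.

Let $\GL(V)$ be the holomorphic 2-group whose $S$-points are the self-equivalences of $V$ in $\Vb_S$. The next lemma is an analytic version of a familiar fact; compare \cite{Zh}.

\begin{lem}\label{geometric}
Every self-equivalence of $V$ in $\Vb_S$ has the form $f_*$, with $f$ an invertible map from $(S\times X,\Xx)$ to itself over $S$.
\end{lem}

\begin{proof}
Let $\Kk$ be an invertible kernel, and let $p_1,p_2$ be the projections of $S\times X\times X$ to $S\times X$. The rule $\mathcal N\mapsto p_{2*}(p_1^*\mathcal N\otimes\Kk)$ is an endofunctor of the category of $\Xx^{-1}$-twisted sheaves of finite length on $S\times X$. The inverse kernel provides an inverse, so this functor preserves lengths.

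Fix $y\in S\times X$, with maximal ideal $\mathfrak m\subset\Oo_y$. Trivialize the gerbes near the finitely many points of the support of $\Kk$ over $y$, and let $\mathcal M$ be the stalk of $p_{1*}\Kk$ at $y$. Then $\dim\mathcal M/\mathfrak m^n\mathcal M=\dim\Oo_y/\mathfrak m^n$ for all $n$. Hence $\mathcal M$ is cyclic with zero annihilator, so it is free of rank one. In particular only one point of the support lies over $y$. Local coordinates on the last factor $X$ act on $\mathcal M$ by elements of $\Oo_y$. Thus $\Kk$ is a twisted line bundle on the graph of a holomorphic map. The same holds for the inverse kernel, so the map is invertible.
\end{proof}

The self-equivalences which cover the identity of $S\times X$ are given by tensoring with line bundles. So $\pi_1\GL(V)=(\C^*)^{\pi_0X}$, and there is an exact sequence
$$
1\longrightarrow\Pic(X)\longrightarrow\pi_0\GL(V)\longrightarrow\Aut(X).
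$$
Both outer terms are finite dimensional complex Lie groups. For $\Aut(X)$ this is the theorem of Bochner and Montgomery \cite{BM}; holomorphic maps to it are the holomorphic families of automorphisms. The group $\Pic(X)$ has identity component $H^1(X,\Oo)/H^1(X,\Z)$. It is Hausdorff because $H^1(X,\mathbb R)\to H^1(X,\Oo)$ is injective, by the maximum principle.

\begin{lem}\label{seesaw}
Let $S$ and $X$ be complex manifolds, with $X$ compact. A line bundle on $S\times X$ defines a holomorphic map $S\to\Pic(X)$. If this map is trivial, the bundle is pulled back from $S\times\pi_0X$.
\end{lem}

\begin{proof}
Suppose first that $S$ is a polydisc. After dividing by its restriction to one fibre, the bundle has zero Chern class. It is then the exponential of an element of $H^1(S\times X,\Oo)$, that is, of a holomorphic map $S\to H^1(X,\Oo)$. This proves the first claim. If the bundle is trivial on all fibres, this map takes values in $H^1(X,\Z)$. It is therefore constant, and the bundle is trivial. For general $S$ it follows that the direct image on $S\times\pi_0X$ is a line bundle which pulls back to the given one.
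\end{proof}

\section{Linear representations of a reductive 2-group}

\subsection{Description up to equivalence}
A \emph{representation} of $\G$ is an object $V$ of $\Vb$ with a morphism of holomorphic 2-groups $\rho_V:\G\to\GL(V)$. It is \emph{faithful} if $\rho_V$ is injective on $\pi_0$ and on $\pi_1$. An \emph{intertwiner} $V\to W$ is a kernel $\Kk$ with isomorphisms $\rho_W(g)\circ\Kk\cong\Kk\circ\rho_V(g)$ in $\Vb_S$. These must be natural in $S$ and in $g\in\G(S)$, and compatible with products. A 2-intertwiner is a morphism of kernels which respects these isomorphisms. We get a symmetric monoidal 2-category $\repg(\G)$ and symmetric monoidal 2-functors
$$
\Vb\xrightarrow{\ \triv\ }\repg(\G)\xrightarrow{\ \om\ }\Vb
$$
with composite the identity. The first equips an object with the trivial action, and the second forgets the action.

\begin{prop}\label{description}
To give a representation of $\G$ is equivalent to giving
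\begin{itemize}
\item[(i)] a compact complex $G$-manifold $X$,
\item[(ii)] a locally constant $G$-equivariant function $w:X\to M$, called the weight,
\item[(iii)] a trivialization of the 2-gerbe $w_*\alpha$ on $X\sq G$.
\end{itemize}
In particular, a pair $(X,w)$ comes from a representation if and only if $w_*\alpha=0$ in $H^3(X\sq G,\Oo^*)$.
\end{prop}

\begin{proof}
Regard $\Xx$ as a morphism $X\to\Bb^2\C^*$ of higher stacks. By Lemma~\ref{geometric}, a representation is an action of $\G$ on $X$ over $\Bb^2\C^*$. By descent \cite{NSS}, this is an action on $X$ together with an extension of $\Xx$ to a morphism $X\sq\G\to\Bb^2\C^*$.

Since $X$ is a sheaf of sets, the action factors through $G$. Thus $X\sq\G\to X\sq G$ is pulled back from $\Bb\G\to\Bb G$, and is a $\Bb^2A$-torsor with class $\alpha$. Pointed morphisms $\Bb^2A\to\Bb^2\C^*$ are the same as characters of $A$. Hence a morphism $X\sq\G\to\Bb^2\C^*$ determines a section $w$ of the local system $M$ on $X\sq G$. The morphisms with given $w$ are the trivializations of the $\Bb^2\C^*$-torsor obtained by pushing forward along $w$.
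\end{proof}

The weight describes the homomorphism $A\to(\C^*)^{\pi_0X}$ induced by $\rho_V$ on $\pi_1$. The gerbe $\Xx$ is the difference between the trivialization (iii) and the tautological one over $X$. Weights add under tensor product, and $V^*$ is a representation of weight $-w$. A representation of weight zero is just a compact $G$-manifold $X$ with a gerbe on $X\sq G$. Every representation has a \emph{weight zero part}, its restriction to the open and closed subset $w^{-1}(0)$.

A \emph{map of representations} $f:W\to V$ is a $\G$-equivariant map. It preserves weights and defines an intertwiner $f^*$. By a \emph{sheaf on} a representation $V$ we mean an intertwiner $\Ff:\one\to V$. Naturality with respect to $a\in A$ says that the function $w(a)$ acts on $\Ff$ as the identity. So $\Ff$ is supported on the weight zero part. When $V$ has weight zero, sheaves on $V$ are the twisted coherent sheaves on $X\sq G$.

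\begin{rem}\label{unitary}
As for groups, passing from $\K$ to $\K_\C$ does not change the representations. A smooth action of $\K$ on a holomorphic 2-vector space is given by data (i)--(iii) for $K$, with functions on $K^\bullet\times X$ as in Lemma~\ref{average}. The action of $K$ on $X$ extends uniquely to $G$, because $\Aut(X)$ is a complex Lie group. The restriction $H^q(X\sq G,\Oo^*)\to H^q(X\sq K,\Oo^*)$ is bijective for all $q$, by Lemma~\ref{average} and the exponential sequence. So the trivializations (iii) for $K$ and for $G$ form equivalent 2-groupoids. We therefore speak indifferently of representations of $\K$ and of $\G$.
\end{rem}

\subsection{Some examples of linear representations}

\begin{ex}\label{linear}
A compact $G$-manifold $X$ with the trivial gerbe on $X\sq G$ is a representation of weight zero, again denoted by $X$. In particular, a finite dimensional $G$-module $U$ gives the representation $\overline U=\Pb(U\oplus\C)=U\sqcup\Pb(U)$.
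\end{ex}

\begin{ex}\label{induced}
If $Y$ is a compact $B$-manifold, then $G\times_BY$ is a compact $G$-manifold and $(G\times_BY)\sq G=Y\sq B$. So a character $m\in M$ and a trivialization of $m_*\alpha$ on $Y\sq B$ define an \emph{induced representation} $\Ind Y$, of weight $w[g,y]=gm$. We regard $Y$ as the fibre of $G\times_BY$ over the base point of $G/B$. If $V$ is a representation of weight zero, we may restrict it to $B$ and induce. The action of $G$ then gives a map of representations $\Ind V\to V$ which is the identity on this fibre.
\end{ex}

\section{Faithful representations}

By Proposition~\ref{description}, we need compact $G$-manifolds on which the Postnikov invariant dies. The basic building block is an elliptic curve.

Let $H$ be a complex Lie group. A character $a$ of $H$ has a class $[a]\in H^1(\Bb H,\Oo^*)$ and a Chern class $c(a)\in H^2(\Bb H,\Z)$. For two characters $a,b$ put
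$$
\langle a,b\rangle=c(a)\cup[b]\in H^3(\Bb H,\Oo^*).
$$
Its image in $H^4(\Bb H,\Z)$ is $c(a)c(b)$. Let $E_a$ be the elliptic curve $E=\C^*/2^{\Z}$, with $H$ acting by translations through $a$.

\begin{lem}\label{elliptic}
The class $\langle a,b\rangle$ vanishes on $E_a\sq H$.
\end{lem}

\begin{proof}
On $E_a\sq H$, the class $c(a)$ is pulled back from $E\sq\C^*=\Bb\Z$. It is zero because $H^2(\Bb\Z,\Z)=0$.
\end{proof}

\begin{thm}\label{faithful}
Every compact Lie 2-group has a faithful representation on a holomorphic 2-vector space. More precisely, choose an isomorphism $T\cong(\C^*)^r$ and let $\Gamma=(2^\Z)^r\subset T$. For each $m\in M$, the compact complex manifold $G/\Gamma N$ underlies a representation $R_m$ of weight $m$ at the base point. If $m_1,\dots,m_k$ generate $M$ and $U$ is a faithful $G$-module, then
$$
\overline U\oplus R_{m_1}\oplus\dots\oplus R_{m_k}
$$
is a faithful representation of $\G$.
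\end{thm}

\begin{proof}
Let $a_1,\dots,a_r$ be the coordinate characters of $T$. Since they form a basis, we can write $q_m=\sum_ic(a_i)c(b_i)$ for some characters $b_i$. Regard all of these as characters of $B$. By (\ref{level}),
$$
m_*\alpha=\sum_i\langle a_i,b_i\rangle\quad\text{in }H^3(\Bb B,\Oo^*).
$$
Let $Y=E_{a_1}\times\dots\times E_{a_r}=B/\Gamma N$. By Lemma~\ref{elliptic}, each summand vanishes on $Y\sq B$. Choose a trivialization and put $R_m=\Ind Y$. Its underlying manifold is $G\times_BY=G/\Gamma N$.

In the direct sum, the summand $\overline U$ makes the representation injective on $\pi_0$. An element of $A$ which acts trivially is killed by $m_1,\dots,m_k$, so it is the identity.
\end{proof}

\begin{ex}
For the string 2-group of Example~\ref{string}, the representation $R_1$ is already faithful. Indeed, the kernel of the action of $G$ on $G/\Gamma N$ is a finite central subgroup of $G$ contained in $\Gamma$, and $\Gamma$ is torsion free. By the Iwasawa decomposition, $G/\Gamma N$ is diffeomorphic to $K\times(S^1)^r$. For $K={\rm SU}(2)$ it is the Hopf surface $(\C^2\setminus0)/2^\Z$.
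\end{ex}

\section{Reconstruction from the forgetful 2-functor}

\subsection{Statement of the theorem}
For a complex manifold $S$, let $\om_S$ be the composite of $\om$ with $\Vb\to\Vb_S$. An $S$-point of $\Autom$ consists of
\begin{itemize}
\item a symmetric monoidal pseudonatural self-equivalence $u$ of $\om_S$, and
\item an invertible monoidal modification $\iota$ from the identity to the restriction of $u$ along $\triv$.
\end{itemize}
Morphisms are the invertible monoidal modifications compatible with $\iota$. The datum $\iota$ expresses linearity over $\Vb$. It is not mentioned in the classical theory because there every trivial representation is a sum of copies of the unit.

All these data consist of twisted coherent sheaves and morphisms between them, so they glue over open covers of $S$. Thus $\Autom$ is a holomorphic 2-group under composition. An object $g\in\G(S)$ defines an $S$-point with components $\rho_V(g)$.

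\begin{thm}\label{tannaka}
For every compact Lie 2-group $\K$, with complexification $\G$, the canonical morphism $\G\to\Autom$ is an equivalence of holomorphic 2-groups.
\end{thm}

Together with Proposition~\ref{complexification}, this gives the following.

\begin{cor}
A compact Lie 2-group is determined up to equivalence by its symmetric monoidal 2-category of representations in $\Vb$, together with $\triv$ and $\om$.
\end{cor}

The proof occupies the rest of this section.

\subsection{Joining a representation to a trivial one}\label{family}
Choose a basis of the cocharacter lattice of $T$ which consists of dominant cocharacters. To find one, complete a primitive regular dominant cocharacter to a basis, and add large multiples of it to the other members. Use this basis to identify $T$ with $(\C^*)^r$. Every positive root is then a nonconstant monomial with nonnegative exponents. Hence the conjugations $\psi_t(b)=tbt^{-1}$ extend to a holomorphic family of endomorphisms $\psi_t$ of $B$, indexed by $t\in\C^r$. They satisfy
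$$
\psi_{ct}(b)=c\,\psi_t(b)\,c^{-1}\quad(c\in T),\qquad\psi_0(b)=\bar b,
$$
where $\bar b$ is the image of $b$ in $T$. Let
$$
P=\{(s,t)\in(\C^2)^r\times\C^r\ :\ (s_i,t_i)\neq0\text{ for all }i\},\qquad o=(0,(1,\dots,1))\in P.
$$
The torus acts freely on $P$ by scaling each pair $(s_i,t_i)$. The quotient is $Z=(\Pb^2)^r$, and the locus $t=0$ in it is $Z_0=(\Pb^1)^r$.

Let $V=(X,\Xx)$ be a representation of weight zero. The formula
\begin{equation}\label{action}
(c,b)\cdot(s,t,x)=(c\bar bs,\ ct,\ c\,\psi_t(b)\,x)
\end{equation}
defines an action of $T\times B$ on $P\times X$. The quotient $\tilde X=(P\times X)/T$ is a compact $B$-manifold, and a fibre bundle over $Z$ with fibre $X$. Let $\tilde X_0$ be the part over $Z_0$. Since $T$ is connected,
\begin{equation}\label{components}
\pi_0\tilde X_0=\pi_0\tilde X=\pi_0X.
\end{equation}
Each $p\in P$ parametrizes a fibre by $j_p(x)=[p,x]$, and $j_{cp}=j_p\circ c^{-1}$.

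The projection $P\times X\to X$ and the cocycle $c\,\psi_t(b)$ define a morphism of stacks
$$
\kappa:\tilde X\sq B=(P\times X)\sq(T\times B)\longrightarrow X\sq G.
$$
Pull back the gerbe of $V$ along $\kappa$, and let $\hat V=\Ind\tilde X$ be the induced representation of weight zero. A sheaf $\Ff$ on $V$ pulls back in the same way to a sheaf $\hat\Ff$ on $\hat V$. On $P\times X$, the gerbe and the sheaf are simply the pullbacks of $\Xx$ and $\Ff$ from $X$. The construction has four properties.

\begin{itemize}
\item[(D1)] The embedding $j_o$ is $B$-equivariant, and $\kappa j_o$ is the canonical morphism $X\sq B\to X\sq G$. So there are maps of representations $V\leftarrow\Ind V\to\hat V$, under which $\Ff$ and $\hat\Ff$ have the same pullback.

\item[(D2)] For $t=0$, the elements $(c,b)$ and $(c\bar b,1)$ have the same action and the same cocycle. So $B$ acts trivially on $\tilde X_0$, and $\kappa$ factors there through the projection $\tilde X_0\sq B\to\tilde X_0$. Let $V_0$ be $\tilde X_0$ with its gerbe and the trivial action of $\G$. There are maps of representations $V_0\leftarrow\Ind V_0\to\hat V$, under which $\hat\Ff$ corresponds to a sheaf on $V_0$ with trivial action.

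\item[(D3)] For $\varepsilon\in\C^*$, the scaling $(s,t,x)\mapsto(\varepsilon s,t,x)$ commutes with (\ref{action}) and leaves $\kappa$ unchanged. It defines an automorphism of $\hat V$ which preserves $\hat\Ff$.

\item[(D4)] A map $W\to V$ induces a map $\hat W\to\hat V$. The diagonal of $P$ induces a map $\widehat{V\otimes W}\to\hat V\otimes\hat W$. If $V$ is a trivial representation, the projection to $X$ induces a map $\hat V\to V$.
\end{itemize}
The maps in (D3) and (D4) are compatible with those in (D1) and (D2). The maps which they induce between the trivial representations in (D2) lie in the image of $\triv$.

\subsection{A rigidity lemma}
The construction of \S\ref{family} can be repeated with the opposite Borel subgroup and the opposite basis of cocharacters. We distinguish the two versions by the signs $+$ and $-$. In the second, the element $c\in(\C^*)^r$ acts on $X$ as $c^{-1}$.

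\begin{lem}\label{rigidity}
Let $H$ be a complex Lie group on which $T$ acts by automorphisms. Let $\Phi^+,\Phi^-:P\to H$ be holomorphic maps such that $\Phi^+(o)=\Phi^-(o)$ and
$$
\Phi^\pm(cs,ct)=c^{\pm1}\cdot\Phi^\pm(s,t),\qquad\Phi^\pm(\varepsilon s,t)=\Phi^\pm(s,t)
$$
for all $c\in T$ and $\varepsilon\in\C^*$. If $\Phi^+=1$ on the locus $t=0$, then $\Phi^+=1$ everywhere.
\end{lem}

\begin{proof}
Let $h=\Phi^\pm(o)$. Letting $\varepsilon$ tend to $0$, we find that
\begin{equation}\label{generic}
\Phi^\pm(s,t)=\Phi^\pm(0,t)=t^{\pm1}\cdot h\qquad\text{for }t\in(\C^*)^r .
\end{equation}
Fix $s$ with all $s_i\ne0$. The maps $z\mapsto\Phi^\pm(s,(z^{\pm1},\dots,z^{\pm1}))$ are holomorphic on $\Pb^1\setminus\infty$ and on $\Pb^1\setminus0$ respectively. They agree on $\C^*$, so they define a holomorphic map $\Pb^1\to H$. The Maurer--Cartan form pulls back to a holomorphic 1-form on $\Pb^1$, which is zero. Hence the map is constant. Its values at $z=0$ and $z=1$ show that $h=1$, and the claim follows from (\ref{generic}) by continuity.
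\end{proof}

We shall apply this three times, to $\Aut(X)$, to $\Pic(X)$ and to $\Aut(\Ff)$.

\subsection{The action on the underlying manifolds}
Let $(u,\iota)$ be an $S$-point of $\Autom$. By Lemma~\ref{geometric}, each component $u_V$ has an underlying holomorphic family $\varphi_V:S\to\Aut(X)$. Comparing supports of kernels, we see that the $\varphi_V$ commute with maps of representations, that $\varphi_{V\otimes W}=\varphi_V\times\varphi_W$, and that $\varphi_V=\id$ for trivial $V$. The diagonal is a map $V\to X\otimes V$. It follows that $\varphi_V=\varphi_X$ depends only on the $G$-manifold $X$.

\begin{prop}\label{manifolds}
There is a holomorphic map $g:S\to G$ such that $\varphi_X$ is the action of $g$, for every compact $G$-manifold $X$.
\end{prop}

\begin{proof}
Let $U$ be a finite dimensional $G$-module. The automorphism $\varphi_{\overline U}$ preserves the origin and the hyperplane $\Pb(U)$. So it is given by a holomorphic map $g_U:S\to{\rm GL}(U)$. An injection of $G$-modules $U\to U'$ extends to $\overline U\to\overline{U'}$, so the $g_U$ commute with injections. They therefore respect direct sums, and by complete reducibility they commute with all homomorphisms. The Segre embedding of $\overline U\times\overline{U'}$ extends the map
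$$
U\times U'\to(U\otimes U')\oplus U\oplus U',\qquad(v,v')\mapsto(v\otimes v',v,v').
$$
Hence $g_{U\otimes U'}=g_U\otimes g_{U'}$. By Tannaka duality for $G$ \cite[Proposition 2.8]{DM}, the $g_U$ come from a unique map $g:S\to G$. Taking $U$ faithful shows that $g$ is holomorphic.

The remaining assertion is local on $S$. So we may lift $g$ to $\G(S)$ and compose $u$ with the inverse of the lift. We may thus assume that $g=1$. Then $\varphi$ is the identity on every compact $G$-submanifold of a projective space $\Pb(U)$.

This applies to $G\times_BZ$. Indeed, the Segre embedding of $Z$ places it in the projectivization of a homogeneous vector bundle on $G/B$. There $\Oo(1)$, twisted by a high power of the anticanonical bundle of $G/B$, is ample and $G$-linearized.

Now fix a compact $G$-manifold $X$ and a point of $S$. The automorphism $\varphi$ of $G\times_B\tilde X$ covers the identity of $G\times_BZ$. So it preserves $\tilde X$ and has there the form
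$$
[p,x]\longmapsto[p,\Phi^+(p)x],
$$
with $\Phi^+:P\to\Aut(X)$ holomorphic and $\Phi^+(cp)=c\,\Phi^+(p)\,c^{-1}$. We have $\Phi^+(o)=\varphi_X$ by (D1), $\Phi^+(s,0)=\id$ by (D2), and $\Phi^+(\varepsilon s,t)=\Phi^+(s,t)$ by (D3). The opposite construction gives $\Phi^-$. By Lemma~\ref{rigidity}, $\varphi_X=\id$.
\end{proof}

\subsection{Representations of weight zero}
Assume now that all $\varphi_V$ are identities. Then $u_V$ is given by a line bundle $L_V$ on $S\times X$. The remaining data are as follows.
\begin{itemize}
\item For each intertwiner $\Kk:V\to W$ there is an isomorphism $\theta_\Kk:L_W\otimes\Kk\to\Kk\otimes L_V$ on $S\times Y\times X$. It is natural in $\Kk$ and compatible with composition.
\item There are isomorphisms $L_V\boxtimes L_W\cong L_{V\otimes W}$ over $S$. They are associative, commutative, unital and compatible with $\theta$.
\item For trivial $V$ there are nowhere vanishing sections $\iota_V$ of $L_V$. They are multiplicative, and they turn $\theta_\Kk$ into the identity when $\Kk$ is in the image of $\triv$.
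\end{itemize}
For a map of representations $f:W\to V$, the isomorphism $\theta_{f^*}$ amounts to an isomorphism $L_W\cong f^*L_V$. These isomorphisms are transitive, and depend only on the isomorphism class of $f$. We treat them, and the monoidal constraints, as identifications. If $\Ff$ is a sheaf on $V$, a nowhere vanishing section $\tau$ of $L_V$ turns $\theta_\Ff$ into an automorphism $\theta_\Ff(\tau)$ of $\Ff$ on $S\times X$. Here $L_\one$ is trivialized by $\iota_\one$.

\begin{prop}\label{zero}
For $V$ of weight zero there are nowhere vanishing holomorphic sections $\tau_V$ of $L_V$ such that
\begin{itemize}
\item[(a)] $\tau_W=f^*\tau_V$ for every map of representations $f:W\to V$,
\item[(b)] $\tau_{V\otimes W}=\tau_V\boxtimes\tau_W$,
\item[(c)] $\tau_V=\iota_V$ if $V$ is trivial,
\item[(d)] $\theta_\Ff(\tau_V)=\id$ for every sheaf $\Ff$ on $V$.
\end{itemize}
\end{prop}

\begin{proof}
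Let $\Lambda$ be the restriction of $L_{\hat V}$ to $S\times\tilde X$. By (D1), $j_o^*\Lambda=L_V$. By (D2), the section $\iota_{V_0}$ trivializes $\Lambda$ over $S\times\tilde X_0$. We claim that this section extends to a unique nowhere vanishing section $\tilde\tau_V$ of $\Lambda$.

Fix $\sigma\in S$, and let $\Phi^+(p)\in\Pic(X)$ be the class of $j_p^*\Lambda_\sigma$. This is holomorphic in $p$ by Lemma~\ref{seesaw}. It is $T$-equivariant because $j_{cp}=j_pc^{-1}$, and it is invariant under scaling by (D3). It is trivial for $t=0$, and its value at $o$ is the class of $L_{V,\sigma}$. The opposite construction gives $\Phi^-$, so $\Phi^+$ is trivial by Lemma~\ref{rigidity}.

Apply Lemma~\ref{seesaw} in local trivializations of $\tilde X\to Z$. It shows that $\Lambda$ is pulled back from a line bundle on $S\times Z\times\pi_0X$, which is trivial over $S\times Z_0\times\pi_0X$. The restriction $\Pic(Z)\to\Pic(Z_0)$ is injective. So, by the same lemma, $\Lambda$ is pulled back from $S\times\pi_0X$. The claim follows from (\ref{components}). Define
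$$
\tau_V=j_o^*\tilde\tau_V .
$$

Pull back $\tilde\tau_V$, $\tilde\tau_V\boxtimes\tilde\tau_W$ and $\iota_V$ along the three maps in (D4). Since $\iota$ is a monoidal modification, the resulting sections agree over $Z_0$ with $\tilde\tau_W$, $\tilde\tau_{V\otimes W}$ and $\tilde\tau_V$ respectively. By uniqueness they agree everywhere. Restricting along $j_o$ gives (a), (b) and (c). In the same way, $\tilde\tau_V$ is invariant under the scalings (D3).

To prove (d), use $\tilde\tau_V$ to turn $\theta_{\hat\Ff}$ into an automorphism of $\hat\Ff$ on $S\times\tilde X$. Pull it back to $S\times P\times X$, where $\hat\Ff$ becomes $\Ff$. By the K\"unneth formula for the untwisted sheaf of endomorphisms of $\Ff$, we obtain a holomorphic map from $S\times P$ to $\Aut(\Ff)$. This is the group of units of the finite dimensional algebra $\End(\Ff)$ of all endomorphisms of the underlying twisted sheaf, and $T$ acts on it by conjugation.

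Fix $\sigma\in S$ and call the resulting map $\Phi^+:P\to\Aut(\Ff)$. It is $T$-equivariant because it comes from $\tilde X$. It is invariant under scaling, by (D3), the naturality of $\theta$ and the invariance of $\tilde\tau_V$. It is the identity for $t=0$ by (D2). By (D1), $\Phi^+(o)$ is $\theta_\Ff(\tau_V)$ at $\sigma$.

The opposite construction gives a section $\tilde\tau^-_V$. Its restriction along $j_o$ differs from $\tau_V$ by an invertible function on $S\times\pi_0X$. Rescale $\tilde\tau^-_V$ by this function so that the two agree; it remains invariant under scaling. It then gives a map $\Phi^-$ with $\Phi^-(o)=\Phi^+(o)$. Lemma~\ref{rigidity} requires nothing of $\Phi^-$ at $t=0$, so it applies and proves (d).
\end{proof}

\subsection{Proof of Theorem~\ref{tannaka}}
We must show that $\G\to\Autom$ is bijective on the sheaves $\pi_0$ and $\pi_1$. It is injective on both by Theorem~\ref{faithful}.

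\medskip
\noindent\emph{Surjectivity on $\pi_1$.} An automorphism of the unit over $S$ is a family of invertible holomorphic functions $a_V$ on $S\times X$, necessarily locally constant along $X$. The family is multiplicative, compatible with maps, and equal to $1$ on trivial representations. If $V$ has weight zero, then $a_V=1$ by (D1), (D2) and (\ref{components}). Passing to weight zero parts, we get $a_V(x)=1$ whenever $x$ has weight zero.

Suppose that points $x$ of $V$ and $y$ of $W$ have the same weight. Then
$$
a_V(x)\,a_{W^*}(y)=1=a_W(y)\,a_{W^*}(y).
$$
So $a_V(x)$ depends only on $w(x)$. Every weight occurs by Theorem~\ref{faithful}. The family is therefore given by a homomorphism $M\to\Oo^*(S)$, that is, by an element of $A(S)$.

\medskip
\noindent\emph{Surjectivity on $\pi_0$.} Let $(u,\iota)$ be an $S$-point. The question is local on $S$. By Proposition~\ref{manifolds}, we may assume that $S$ is a polydisc and that all $\varphi_V$ are identities. We shall show that $(u,\iota)$ is isomorphic to the unit.

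The first step is to extend the sections $\tau_V$ of Proposition~\ref{zero} to all weights. So far they are defined on the weight zero part of every representation. Consider triples $(V,x,e)$, with $V$ a representation, $x\in X$, and $e$ a nowhere vanishing section of $L_V$ over $S\times\{x\}$. Such sections exist because $S$ is a polydisc. Let $\Sigma$ be the set of these triples, up to invertible maps of representations. Tensor product makes $\Sigma$ a commutative monoid, because $u$ is symmetric monoidal. Let $\Sigma_0$ be the submonoid on which $w(x)=0$. By (a) and (b), the formula
$$
\nu(V,x,e)=e/\tau_V(x)
$$
defines a homomorphism $\nu:\Sigma_0\to\Oo^*(S)$.

The product of any $(V,x,e)$ with a triple $(V^*,x,e')$ lies in $\Sigma_0$. It follows that the Grothendieck group of $\Sigma_0$ injects into that of $\Sigma$. The abelian group $\Oo^*(S)$ is divisible, so $\nu$ extends to $\Sigma$. For arbitrary $V$ and $x$, put
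$$
\tau_V(x)=e/\nu(V,x,e).
$$
This does not depend on $e$, since $(V,x,he)=(V,x,e)\cdot(\one,{\rm pt},h\iota_\one)$ for $h\in\Oo^*(S)$. It agrees with the previous definition in weight zero, and it satisfies $\tau_{V\otimes W}=\tau_V\boxtimes\tau_W$. It is also holomorphic on $S\times X$. Indeed, for $x$ in the connected component of a fixed point $x_0$, the pair $(x,x_0)$ has weight zero in $V\otimes V^*$, and
$$
\tau_V(x)\otimes\tau_{V^*}(x_0)=\tau_{V\otimes V^*}(x,x_0).
$$

The sections $\tau_V$ are thus isomorphisms $\id_V\cong u_V$, compatible with the monoidal constraints and with $\iota$. They turn each $\theta_\Kk$ into an automorphism $\vartheta_\Kk$ of $\Kk$ over $S$. This is natural in $\Kk$ and compatible with composition and tensor product. It remains to see that $\vartheta_\Kk=\id$, which says that $\tau$ is a modification.

For a sheaf on any representation this follows from (d), because the sheaf is supported on the weight zero part. It holds in particular for the structure sheaf of the diagonal, which is an intertwiner $\delta:\one\to V\otimes V^*$. Now let $\Kk:V\to W$ be arbitrary. The composite
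$$
\Kk^\sharp=(\Kk\otimes\id_{V^*})\circ\delta:\one\longrightarrow W\otimes V^*
$$
has the same underlying twisted sheaf on $Y\times X$ as $\Kk$. Since $\vartheta_\delta=\id$, this identification takes $\vartheta_\Kk$ to $\vartheta_{\Kk^\sharp}$. The latter is the identity because $\Kk^\sharp$ is a sheaf on $W\otimes V^*$. \qed

\section{Representations on projective and K\"ahler manifolds}

The Hopf surface is not K\"ahler. We now show that this feature of Theorem~\ref{faithful} cannot be avoided, even if one replaces manifolds by noncommutative algebraic ones.

By an \emph{algebraic 2-group} we mean here a stack of 2-groups $\Hb$ on complex schemes such that $\pi_0\Hb$ is a group scheme locally of finite type and $\pi_1\Hb$ is a connected affine algebraic group. There are three main examples. The first is $\GL(X)$, for $X$ projective with the trivial gerbe. The second is the automorphism 2-group of a finite dimensional algebra, whose $\pi_0$ is the outer automorphism group and whose $\pi_1$ is the group of central units. The third is the 2-group of self-equivalences of a smooth proper dg category. Its $\pi_0$ is a group scheme locally of finite type by \cite[Corollary 3.24]{TV}, and its $\pi_1$ is the group of units of the zeroth Hochschild cohomology.

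\begin{thm}\label{sharp}
For a compact Lie 2-group with complexification $\G$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] All levels $q_m$, $m\in M$, vanish on all coroots.
\item[(b)] $\G$ has a faithful representation $(X,\Xx)$ with $X$ projective and $\Xx$ trivial.
\item[(c)] $\G$ has a faithful representation $(X,\Xx)$ with $X$ K\"ahler.
\item[(d)] There are an algebraic 2-group $\Hb$ and a morphism of holomorphic 2-groups $\G\to\Hb^{\rm an}$ which is injective on $\pi_1$.
\end{itemize}
\end{thm}

\begin{proof}
It is clear that (b) implies (c) and (d). For a root $\beta$, let $i_\beta:{\rm SL}_2(\C)\to G$ be the associated homomorphism. On the diagonal torus it is the coroot $\beta^\vee$.

(c)$\Rightarrow$(a). Let ${\rm SL}_2(\C)$ act through $i_\beta$ on a connected component of $X$, and average a K\"ahler form over ${\rm SU}(2)$. Since ${\rm SU}(2)$ is semisimple, its action is Hamiltonian. The moment map of the diagonal circle has a critical point $x$. This point is fixed by the circle, hence by $\C^*$. It defines a morphism $\Bb\C^*\to X\sq G$, which pulls $w_*\alpha$ back to $q_{w(x)}(\beta^\vee)\in\Z=H^3(\Bb\C^*,\Oo^*)$. By Proposition~\ref{description} this integer is zero. The values of $w$ generate $M$ because the representation is faithful, so (a) holds.

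(d)$\Rightarrow$(a). The commutative group $\pi_1\Hb$ is the product of a torus and a vector group, and $A$ embeds in the torus. So each $m\in M$ extends to an algebraic character of $\pi_1\Hb$. Pushing the gerbe $\Hb\to\pi_0\Hb$ forward along this character gives an algebraic gerbe on the identity component of $\pi_0\Hb$. That component is a smooth connected variety, so its \'etale cohomology group $H^2(-,\Oo^*)$ is torsion \cite{Gro}.

The pullback of this gerbe to ${\rm SL}_2(\C)$ therefore has zero class in $H^3({\rm SL}_2(\C),\Z)=\Z$. But the pullback is the gerbe underlying the 2-group with Postnikov invariant $i_\beta^*m_*\alpha$. Its class is the image of that invariant under the suspension isomorphism $H^4(\Bb{\rm SL}_2(\C),\Z)\cong H^3({\rm SL}_2(\C),\Z)$. Hence the invariant is zero, and restriction to the diagonal torus gives $q_m(\beta^\vee)=0$.

(a)$\Rightarrow$(b). Fix $m$, and let $(y,y')=q_m(y+y')-q_m(y)-q_m(y')$. Invariance under the reflection in $\beta$ gives $(y,\beta^\vee)=\beta(y)\,q_m(\beta^\vee)=0$ for all $y$. So $q_m$ descends to the quotient of the cocharacter lattice by the saturation of the coroot lattice. This quotient is the cocharacter lattice of the torus $G^0/[G^0,G^0]$. Therefore $q_m=\sum_ic(a_i)c(b_i)$, where now the $a_i,b_i$ are characters of $G^0$.

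By (\ref{level}), the class $m_*\alpha-\sum_i\langle a_i,b_i\rangle$ vanishes on $(G^0/B)\sq G^0$. By Lemma~\ref{elliptic}, the class $\langle a_i,b_i\rangle$ vanishes on $E_{a_i}\sq G^0$. Choose trivializations and add their pullbacks. This trivializes $m_*\alpha$ on $Y\sq G^0$, where
$$
Y=G^0/B\times\prod_iE_{a_i}.
$$
We obtain a representation on the projective manifold $G\times_{G^0}Y$, with weight $m$ on $Y$. Its gerbe on $Y$ is an external product of gerbes on the factors. These are trivial, because $H^2(-,\Oo)$ and $H^3(-,\Z)$ vanish for flag manifolds and for elliptic curves. The other components are translates of $Y$, so the gerbe is trivial on them too. A direct sum as in Theorem~\ref{faithful} is now faithful.
\end{proof}

\begin{cor}
The complexified string 2-group has no faithful holomorphic action on a finite dimensional algebra, on a smooth proper dg category, or on a holomorphic 2-vector space whose underlying manifold is K\"ahler.
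\end{cor}

\section{Final remark}

For a finite 2-group, the forgetful 2-functor is represented by the regular representation \cite{E2}, and its endomorphisms can be computed by the Yoneda lemma. For a compact Lie 2-group the natural candidate is the category of sheaves on $\G$ itself. It lives over $G\times M$, which is compact only in the finite case. In the arguments above its two roles are separated. The quotients $G/\Gamma N$ supply all the weights, and the families of \S\ref{family} replace the isomorphism between the diagonal action on $G\times X$ and the action on the first factor alone.

Two parts of the classical theory have not been addressed. One is Krein's half of the duality, which would characterize the pairs $(\repg(\G),\om)$ intrinsically. The other is a notion of unitary structure on a holomorphic 2-vector space. It should single out $\K$ inside $\Autom$ as the 2-group of unitary automorphisms, whereas here $\K$ is recovered, up to equivalence, from its complexification.

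\end{document}
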